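\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An Equidistribution Property of Sampling Nodes in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a regular compact subset of $\R^d$, nodes from which some method, stable or not, recovers analytic functions at the best possible rate must follow the pluripotential equilibrium measure. In particular, if Lagrange interpolation converges for all functions analytic near the set, then its nodes have the equilibrium distribution. This extends the necessity part of the Kalm\'ar--Walsh theorem to every dimension. The same holds for nodes on the Shilov boundary of a complex set when that boundary consists of peak points, and it can fail otherwise.
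\end{abstract}

\vskip0.2cm
\noindent
{\small{\bf Keywords:} multivariate interpolation, optimal recovery, equilibrium measure, Christoffel function}

\vskip0.2cm
\noindent
{\small{\bf AMS Subject Classification:} 32U20, 32E30, 41A05, 41A63}

\vskip1cm
Let $\Omega\subset\C^d$ be a pseudoconvex open set and $\rho$ a continuous plurisubharmonic (psh) function on $\Omega$ such that $\{\rho\le c\}$ is compact for some $c>0$. Put $D:=\{\rho<0\}$. For a nonempty compact set $K\subset D$ let
\[u:=\sup\{v\text{ psh on }D:\ v\le0,\ v\le-1\text{ on }K\}\]
be its relative extremal function, which we assume to be continuous. With $dd^c=\frac{i}{\pi}\partial\bar\partial$, the equilibrium measure $\mu_{K,D}:=(dd^cu)^d$ is carried by $K$, and its mass is the capacity $C(K,D)$. We refer to \cite{Kl} for standard facts of pluripotential theory, and write $\|\cdot\|_E$ for the supremum norm on $E$.

For a finite set $X\subset D$ consider
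\[e(X):=\sup\{\|g\|_K:\ g\text{ holomorphic on }D,\ \|g\|_D\le1,\ g=0\text{ on }X\}.\]
Up to a factor of 2, this is the worst-case error on $K$ of the best method, linear or not, for recovering a holomorphic function bounded by 1 on $D$ from its exact values on $X$.

For $d=1$ the functions $g$ are controlled by the Green potential of $X$, and $e(X)$ can be small only if the nodes spread out as $\mu_{K,D}$ does. For $d\ge2$ a finite set is not the zero set of one function and has no such potential. Our main result is that the conclusion survives.

\begin{theorem}\label{thm:main}
Let $X_n\subset D$ be finite sets with $e(X_n)\le e^{-\alpha_n}$, where $\alpha_n\to\infty$. Then for every continuous psh function $\phi$ on $\Omega$ that is negative on $\{\rho\le0\}$,
\begin{equation}\label{MR}
\limsup_{n\to\infty}\ \frac{d!}{\alpha_n^d}\sum_{x\in X_n}\phi(x)\le\int\phi\,d\mu_{K,D}.
\end{equation}
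\end{theorem}

The choice $\phi=-1$ gives a lower bound for the {\it number} of nodes. For strictly hyperconvex domains that bound is known and sharp, by the solution of Kolmogorov's width problem due to Zakharyuta and Nivoche \cite{Ni,BN}. (Interpolation at Fekete points of an $m$-dimensional subspace loses only a factor $m+1$ against best approximation.) Accordingly we call $X_n$ {\it asymptotically optimal} if $\#X_n\to\infty$ and
\[-\log e(X_n)\sim\bigl(d!\,\#X_n/C(K,D)\bigr)^{1/d}.\]
The other test functions in \eqref{MR} tell us {\it where} such nodes are.

\begin{theorem}\label{thm:opt}
If $K\subset\R^d$ and the sets $X_n\subset D$ are asymptotically optimal, then their normalized counting measures tend weak-$*$ to $\mu_{K,D}/C(K,D)$.
\end{theorem}

We turn to polynomials. Let $\PP_n$ be the space of polynomials of degree at most $n$ and $N_n\sim n^d/d!$ its dimension. In the next three theorems $K\subset\C^d$ is polynomially convex and {\it regular}, that is, its Siciak extremal function $V_K$ is continuous. Its equilibrium measure $\mu_K:=(dd^cV_K)^d$ is a probability measure, carried by the Shilov boundary $S_K$ of the uniform closure $P(K)$ of the polynomials \cite{BT}. For finite sets $X_n\subset K$ we put
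\[\nu_n:=\frac1{N_n}\sum_{x\in X_n}\delta_x.\]

\begin{theorem}\label{thm:KW}
Suppose that $\#X_n=O(N_n)$ and that $L_n:\C^{X_n}\to\PP_n$ are linear maps with $L_np=p$ for $p\in\PP_n$. Assume that for every $f$ holomorphic near $K$ we have $L_nf\to f$ uniformly on $K$, or merely
\begin{equation}\label{sub}
\limsup_{n\to\infty}\|L_nf\|_K^{1/n}\le1.
\end{equation}
Let $\nu$ be a weak-$*$ limit point of $\nu_n$. Then:
\begin{description}
\item[(a)] $\int\phi\,d\nu\le\int\phi\,d\mu_K$ for every continuous psh $\phi$ on $\C^d$ that is negative on $K$.
\item[(b)] If $X_n\subset S_K$ and every point of $S_K$ is a peak point of $P(K)$, then $\nu\ge\mu_K$. In particular, if $L_n$ is Lagrange interpolation, then $\nu_n\to\mu_K$.
\end{description}
\end{theorem}

The condition on $S_K$ holds for every $K\subset\R^d$ (where $S_K=K$), for strictly convex bodies, and for planar sets and their products. It cannot be dropped.

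\begin{theorem}\label{thm:ex}
There are a regular polynomially convex set $K\subset\C^2$ and unisolvent sets $X_n\subset S_K$ such that Lagrange interpolation converges uniformly on $K$ for every $f$ holomorphic near $K$, while $\mu_K$ is not a limit point of $\nu_n$.
\end{theorem}

For $d\ge2$ the distribution alone is not sufficient, since nodes lying on $o(n)$ hyperplanes can have the right one. A determinant condition does suffice, if we give up $o(n)$ degrees. Sets $X_n\subset K$ of $N_n$ points are {\it asymptotically Fekete} if the modulus of their Vandermonde determinant is at least $e^{-o(nN_n)}$ times its maximum over $K$. The sections of multivariate Leja sequences are examples \cite{BBCL}.

\begin{theorem}\label{thm:fek}
If the $X_n$ are asymptotically Fekete, there are integers $m_n\sim n$ such that least squares approximation of degree $m_n$ on $X_n$ has uniform operator norm $e^{o(n)}$. It therefore converges for every $f$ holomorphic near $K$.
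\end{theorem}

These results bear on approximation from point evaluations. The identity of Bos, Narayan, Levenberg and Piazzon \cite{BNLP} shows that sampling from the arcsine measure, with Christoffel weights, is optimally stable for Legendre least squares, and sampling from $\mu_K$ was proposed in every dimension in \cite{NJZ}. Theorem \ref{thm:KW} says that the choice is forced, whatever the weights. For instance, no projection onto $\PP_n$ that uses $O(N_n)$ uniformly distributed samples in $[-1,1]^d$ converges for all analytic functions, because the product arcsine density is unbounded. Unlike the impossibility theorem of \cite{PTK}, this assumes nothing about the effect of noise.

Cubature is covered as well. Let $\tau$ be a measure on $K\subset\R^d$ whose real orthonormal polynomials satisfy $\max_{j\le N_n}\|p_j\|_K=e^{o(n)}$. Suppose that rules $Q_n$ with $O(N_n)$ nodes in $K$, and weights of any sign, are exact on $\PP_{2n}$ and converge for all analytic integrands. By the uniform boundedness principle and the Bernstein--Walsh inequality, $L_nf:=\sum_{j\le N_n}Q_n(fp_j)p_j$ satisfies \eqref{sub}. Hence $\nu\ge\mu_K$. For interpolatory rules on an interval, a result of this kind is due to Bloom, Lubinsky and Stahl \cite{BLS}.

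For $d=1$, the interpolation statement in Theorem \ref{thm:KW} is half of the theorem of Kalm\'ar and Walsh \cite[Ch.~VII]{Wa}. Its multivariate counterparts are studied in \cite{BBChL}, and the question answered by Theorems \ref{thm:KW} and \ref{thm:ex} is raised in the survey \cite{BBCL}. Nodes on algebraic curves are treated in \cite{BL}. The other necessary conditions known to us assume more than convergence. Berman, Boucksom and Witt Nystr\"om \cite{BBW} prove equidistribution of asymptotically Fekete sets, and thus of nodes with subexponential Lebesgue constants. Berman and Ortega-Cerd\`a \cite{BO} prove $\nu\ge\mu_K$ under Marcinkiewicz--Zygmund inequalities; see also Huang \cite{Hu}. Convergent nodes may nearly coalesce, so they need not satisfy either hypothesis. We do not determine which measures allowed by (a) actually occur for a general complex $K$, nor whether Leja {\it interpolation} always converges.

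Our argument compares traces, as Landau's does \cite{La}, and uses weighted Bergman kernels, as Bandtlow and Nivoche do for widths \cite{BN}. What locates the nodes is that the functions vanishing on $X$ form an ideal. We now give the proofs.

\bigskip
\noindent {\bf Proof of Theorem \ref{thm:main}.} Fix $c_0>0$ so small that $\{\rho\le c_0\}$ is compact and $\phi<0$ on it. By Bremermann's approximation theorem \cite{Br}, $\phi$ is a uniform limit on this set of functions $s^{-1}\log\max_i|F_i|$, with $s>0$ and finitely many $F_i$ holomorphic on $\Omega$. After adding small constants, the approximants lie above $\phi$ and are still negative. As \eqref{MR} is homogeneous in $\phi$, we may therefore assume that
\[\phi=\log\max_i|F_i|,\qquad -\infty<\phi<0\ \text{ on }\{\rho\le c_0\}.\]

Let $G=\{\rho<c\}$ with $0<c\le c_0$. This is a bounded pseudoconvex open set containing $\overline D$. For a positive continuous weight $w$ on $\overline G$, and with $\lambda$ denoting Lebesgue measure, let
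\[B_w(z):=\sup_g\frac{|g(z)|^2w(z)}{\int_G|g|^2w\,d\lambda}\]
be the weighted reciprocal Christoffel function of the Bergman space of $G$. Let $B_w^X\le B_w$ be the same supremum over those $g$ that vanish on $X$. The following inequality replaces Jensen's formula.

\begin{lemma}\label{jensen}
Put $w_t:=we^{2t\phi}$. For every finite set $X\subset G$,
\[\sum_{x\in X}\phi(x)\le\int_0^1\!\int_G\phi\,\bigl(B_{w_t}-B^X_{w_t}\bigr)\,d\lambda\,dt.\]
\end{lemma}
\noindent {\bf Proof.} Write $X=\{x_1,\dots,x_m\}$ and let $I_j$ be the space of square integrable holomorphic functions on $G$ that vanish at $x_1,\dots,x_j$. Then $I_j$ has codimension one in $I_{j-1}$. Set
\[M_j(t):=\min\Bigl\{\int_G|g|^2w_t\,d\lambda:\ g\in I_{j-1},\ g(x_j)=1\Bigr\},\]
and let $g_{j,t}$ be the minimizer. It spans the orthogonal complement of $I_j$ in $I_{j-1}$ for the weight $w_t$. So the functions $e_{j,t}:=g_{j,t}/\sqrt{M_j(t)}$ are an orthonormal basis of the complement of $I_m$ (for $d=1$, the Takenaka--Malmquist construction), and
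\begin{equation}\label{sumrule}
\sum_{j=1}^m|e_{j,t}|^2w_t=B_{w_t}-B_{w_t}^X.
\end{equation}

Choose $i$ with $|F_i(x_j)|=e^{\phi(x_j)}$. The function $g_{j,1}F_i/F_i(x_j)$ belongs to $I_{j-1}$ and equals 1 at $x_j$. Since $|F_i|\le e^\phi$, it follows that
\begin{equation}\label{step}
M_j(0)\le e^{-2\phi(x_j)}M_j(1).
\end{equation}
Next, $\log M_j$ is Lipschitz because $\phi$ is bounded. The smooth function $s\mapsto\int|g_{j,t}|^2w_s\,d\lambda$ lies above $M_j$ and touches it at $s=t$. Hence, for almost every $t$,
\[(\log M_j)'(t)=2\int_G\phi\,|e_{j,t}|^2w_t\,d\lambda.\]
Integrating and using \eqref{step}, we obtain
\[\phi(x_j)\le\int_0^1\!\int_G\phi\,|e_{j,t}|^2w_t\,d\lambda\,dt.\]
Summing over $j$ and using \eqref{sumrule} gives the result. $\square$

\bigskip
We also need the standard lower bound for Bergman kernels, whose short proof we recall.

\begin{lemma}\label{peak}
Let $v$ be smooth and strictly psh near $\overline G$, let $\psi$ be continuous on $\overline G$, and put $w=e^{-2\alpha v+2\psi}$. Then at each point of $G$,
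\[\liminf_{\alpha\to\infty}\ \alpha^{-d}B_w\ge(2/\pi)^d\det(v_{j\bar k}).\]
The right side, multiplied by $d!$, is the density of $(dd^cv)^d$.
\end{lemma}
\noindent {\bf Proof.} Take the point to be $0$ and write $v=\re q+H+O(|z|^3)$, with $q$ a holomorphic quadratic polynomial and $H(z)=\sum v_{j\bar k}(0)z_j\bar z_k$. Let $\chi$ be a cutoff function, equal to 1 near $0$ and supported where $v-\re q\ge H/2$. By H\"ormander's theorem \cite{Ho} there is an $h$ with $\bar\partial h=e^{\alpha q}\bar\partial\chi$ and
\[\int_G|h|^2e^{-2\alpha v}\,d\lambda=O(e^{-c'\alpha}),\qquad c'>0.\]
The function $he^{-\alpha q}$ is holomorphic near $0$, and the mean value inequality on the ball of radius $\alpha^{-1/2}$ shows that its value at $0$ tends to zero. Thus the holomorphic function $g:=\chi e^{\alpha q}-h$ satisfies $|g(0)|^2w(0)\to e^{2\psi(0)}$, while
\[\int_G|g|^2w\,d\lambda\sim e^{2\psi(0)}\int_{\C^d}e^{-2\alpha H}d\lambda=\frac{e^{2\psi(0)}(\pi/2\alpha)^d}{\det(v_{j\bar k}(0))}.\qquad\square\]

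\bigskip
Returning to the Theorem, we choose a weight for which the functions vanishing on $X_n$ are negligible near $K$. Since $u$ is bounded below by a positive multiple of $\rho$, the neighbourhood $S:=\{u<-1/2\}$ of $K$ is relatively compact in $D$.

Fix $0<\gamma<1$ and put $\epsilon=\gamma/10$. Take $A>0$ so large that $A\rho+\epsilon<-1$ on $S$, and define
\[u_1:=\max\{(1-\gamma)u,\ A\rho+\epsilon\}\ \text{ on }D,\qquad u_1:=A\rho+\epsilon\ \text{ on }\Omega\setminus D.\]
This function is continuous and psh on $\Omega$, and equals $(1-\gamma)u$ on $S$. Choose the constant $c$ defining $G$ so that $Ac\le\epsilon$. Then $u_1\le2\epsilon$ on $G$. Mollifying $u_1$ and adding a small multiple of $|z|^2$, we get a function $v$, smooth and strictly psh near $\overline G$, with $|v-u_1|\le\epsilon$ on $G$. We write $\alpha=\alpha_n$ and use the weights $w_t=e^{-2\alpha v+2t\phi}$, $0\le t\le1$.

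Suppose that $g$ is holomorphic on $G$, vanishes on $X_n$, and satisfies $\int_G|g|^2w_t\,d\lambda\le1$. As $v\le3\epsilon$ and $\overline D\subset G$, we have $\|g\|_D\le Ce^{3\epsilon\alpha}$, with $C$ independent of $n$ and $t$. If $\|g\|_D\ne0$, the hypothesis $e(X_n)\le e^{-\alpha}$ makes $\alpha^{-1}\log(|g|/\|g\|_D)$ a competitor in the definition of $u$. So $|g|\le Ce^{\alpha(3\epsilon+u)}$ on $D$, and on $S$,
\[|g|e^{-\alpha v}\le Ce^{\alpha(4\epsilon+\gamma u)}\le Ce^{-\epsilon\alpha}.\]
It follows that $B^{X_n}_{w_t}\le C^2e^{-2\epsilon\alpha}$ on $S$.

Let $\chi$ be continuous with compact support in $S$, with $0\le\chi\le1$ and $\chi=1$ on $K$. The integrand in Lemma \ref{jensen} is nonpositive, so multiplying it by $\chi$ preserves the inequality. Therefore
\[\sum_{x\in X_n}\phi(x)\le\int_0^1\!\int_G\chi\phi\,B_{w_t}\,d\lambda\,dt+o(1).\]
Lemma \ref{peak} and Fatou's lemma, applied to $-\chi\phi B_{w_t}\ge0$, now give
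\[\limsup_{n\to\infty}\frac{d!}{\alpha_n^d}\sum_{x\in X_n}\phi(x)\le\int\chi\phi\,(dd^cv)^d.\]
Let $v\to u_1$ uniformly. The Monge--Amp\`ere operator is weakly continuous under uniform convergence, so the right side tends to $(1-\gamma)^d\int\phi\,d\mu_{K,D}$. Finally let $\gamma\to0$. $\square$

\bigskip
\noindent {\bf Proof of Theorem \ref{thm:opt}.} Take $\alpha_n=-\log e(X_n)$, so that $d!\,\#X_n/\alpha_n^d\to C(K,D)$. Put $\mu=\mu_{K,D}/C(K,D)$ and let $\nu$ be a limit point of the normalized counting measures. Both are probability measures on $\overline D$. Since we may subtract a constant from $\phi$, \eqref{MR} gives
\[\int\phi\,d\nu\le\int\phi\,d\mu\]
for {\it every} continuous psh $\phi$ on $\Omega$. The choice $\phi=|\operatorname{Im}z|^2$ shows that $\nu$ is carried by $\R^d$. The choices $\phi=\pm\re p$, with $p$ a polynomial, show that $\nu$ and $\mu$ have the same moments. Hence $\nu=\mu$. $\square$

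\bigskip
For the remaining proofs put $D_R:=\{V_K<\log R\}$, $R>1$. These sets are a neighbourhood basis of $K$, and have the form required above with $\Omega=\C^d$ and $\rho=V_K-\log R$. The relative extremal function of $K$ in $D_R$ is $V_K/\log R-1$, so that
\[\mu_{K,D_R}=(\log R)^{-d}\mu_K.\]
We use the Bernstein--Walsh inequality $\|p\|_{D_R}\le R^n\|p\|_K$ for $p\in\PP_n$. We also use the Bernstein--Walsh--Siciak theorem \cite{Si}, in the following form. If $1<r<R'<R$, there is a $C$ such that every $g$ holomorphic on $D_R$ with $\|g\|_{D_R}\le1$ admits $p_n\in\PP_n$ with
\begin{equation}\label{BWS}
\|g-p_n\|_{D_r}\le C(r/R')^n.
\end{equation}

\bigskip
\noindent {\bf Proof of Theorem \ref{thm:KW}.} Given $\phi$ as in (a), choose $R>1$ so that $\phi<0$ on $\{V_K\le\log R\}$. Let $1<r<R'<R$ and $\epsilon>0$. By \eqref{sub} and the uniform boundedness principle,
\[\|L_nf\|_K\le Ce^{\epsilon n}\|f\|_{D_r}\]
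for all bounded holomorphic $f$ on $D_r$. Suppose that $\|g\|_{D_R}\le1$ and $g=0$ on $X_n$. With $p_n$ as in \eqref{BWS},
\[g=(g-p_n)-L_n(g-p_n),\]
so that $\|g\|_K\le Ce^{\epsilon n}(r/R')^n$. As $r$, $R'$ and $\epsilon$ are arbitrary, $e(X_n)\le R^{-n+o(n)}$ for the pair $(K,D_R)$. Theorem \ref{thm:main} thus applies with $\alpha_n\sim n\log R$. Then $d!/\alpha_n^d\sim(\log R)^{-d}/N_n$, and \eqref{MR} gives (a).

For (b), let $h\ge0$ be continuous on $S_K$ and let $\epsilon>0$. Given $x\in S_K$, take $f\in P(K)$ with $f(x)=1$ and $|f|<1$ elsewhere on $K$. For large $A$,
\[-h(x)-\epsilon+A(\re f-1)<-h\quad\text{on }S_K.\]
Approximating $f$, we find a polynomial $p_x$ with $\re p_x<-h$ on $S_K$ and $\re p_x(x)>-h(x)-2\epsilon$. By compactness, the maximum $\phi$ of finitely many of the $\re p_x$ satisfies
\[-h-2\epsilon<\phi<-h\quad\text{on }S_K.\]
Each $|e^{p_x}|$ attains its maximum over $K$ on $S_K$, so $\phi<0$ on $K$. Both $\nu$ and $\mu_K$ are carried by $S_K$, and so (a) gives $\int h\,d\nu\ge\int h\,d\mu_K-2\epsilon\,\nu(K)$. Hence $\nu\ge\mu_K$. For Lagrange interpolation both measures have mass one, so they are equal. $\square$

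\bigskip
\noindent {\bf Proof of Theorem \ref{thm:ex}.} We attach small pieces to the bidisc so as to put the torus $\frac12\T\times\T$ in the Shilov boundary, and then place a fixed proportion of the nodes on that torus. Here $\T$ is the unit circle and $\Delta$ the closed unit disc.

Choose points $b_k$ with $2>|b_1|>|b_2|>\cdots$ and $|b_k|\to1$, clustering at every point of $\T$. Let
\[G_k(w):=\log\Bigl|\frac{1-\bar b_kw}{w-b_k}\Bigr|\ \text{ for }|w|>1,\qquad G_k:=0\ \text{ on }\Delta.\]
The Riesz measure of $G_k$ is $\beta_k-\delta_{b_k}$, where the harmonic measure $\beta_k$ is at most $c_k:=(|b_k|+1)/(|b_k|-1)$ times normalized arc length on $\T$. So if $\eta_k>0$ and $\sum\eta_kc_k\le1$, the function
\[U:=\log^+|w|-\sum_k\eta_kG_k\]
is subharmonic on $\C$. It is at most $\log^+|w|$, vanishes on $\Delta$, and equals $-\infty$ at each $b_k$. Take closed discs $B_k$ centred at $b_k$ on which $U\le-1$, lying in pairwise disjoint annuli about $0$ inside $\{1<|w|<2\}$. Set
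\[E:=\Delta\cup\bigcup_kB_k,\qquad K:=(\Delta\times\Delta)\cup\bigcup_k\bigl(\tfrac12\Delta\times B_k\bigr).\]

The compact set $K$ is a union of closed polydiscs, hence regular. The complement of $E$ is connected, so by Runge's theorem the indicator function of each $B_k$ is a uniform limit on $E$ of polynomials in $w$. It follows that $K$ is polynomially convex and that $S_K$ contains each $\frac12\T\times\partial B_k$. Being closed, $S_K$ contains $\frac12\T\times\T$.

As we discard more and more of the first discs $B_k$, the function $V_K$ tends uniformly to the extremal function of the bidisc, and $\mu_K$ tends to Haar measure on $\T^2$. We may therefore assume that
\begin{equation}\label{small}
\mu_K(\{|z|\le1/2\})<1/4.
\end{equation}

The role of $U$ is the following.

\begin{lemma}\label{damp}
For every $\epsilon>0$ there is a $C$ with this property. For each $a\in\T$ and integer $s\ge1$ there is a polynomial $t$ of degree at most $s$ with $t(a)=1$ and
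\[|t(w)|\le Ce^{\epsilon s}\max(1,|w|)^{-s},\qquad w\in E.\]
\end{lemma}
\noindent {\bf Proof.} The function $Q:=-\log^+|w|$ is continuous, $U\le Q$ on $E$, and $U(a)=0$. By Siciak's theorem \cite{Si}, the upper envelope of the subharmonic functions of logarithmic growth that are at most $Q$ on $E$ is unchanged if we use only functions $m^{-1}\log|p|$ with $\deg p\le m$. So there are $m$ and such a $p$ with $|p|\le e^{mQ}$ on $E$ and $|p(a)|>e^{-\epsilon m}$. By compactness, finitely many pairs $(m,p)$ serve for all $a\in\T$. Take $t=(p/p(a))^{\lfloor s/m\rfloor}$. $\square$

\bigskip
Let $a_0,a_1,\dots$ be the van der Corput sequence on $\T$, that is, the dyadic roots of unity in bit-reversed order. This is a Leja sequence for $\Delta$, and the Lebesgue constants of its sections grow at most polynomially \cite{CP}. Moreover $\prod_{l<i}(z-a_l)$ is a product of binomials $z^{2^m}-\zeta_m$ with $|\zeta_m|=1$, one for each nonzero binary digit of $i$. Hence $q_i(z):=\prod_{l<i}(z-a_l/2)$ satisfies
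\begin{equation}\label{qi}
|q_i(z)|\le(i+1)\max(|z|,\tfrac12)^i,\qquad |q_i|\ge\prod_{m\ge0}(1-2^{-2^m})>\tfrac13\ \text{ on }\T.
\end{equation}

For $n\ge4$ put $s=\lfloor n/4\rfloor$ and
\[Y_n:=\{(a_i/2,a_j):\ i+j\le n,\ j<s\},\qquad\omega(w):=\prod_{j<s}(w-a_j).\]
Let $Z_n\subset S_K$ be a set of Fekete points on $S_K$ for the space $\omega\PP_{n-s}$. Its Lagrange polynomials $\ell_y$, $y\in Z_n$, vanish on $Y_n$ and are bounded by 1 on $S_K$, hence on $K$. We take $X_n:=Y_n\cup Z_n$; the smaller degrees are irrelevant. A polynomial in $\PP_n$ that vanishes on $Y_n$ is divisible by $\omega$, and $\#Y_n=N_n-N_{n-s}$. So $X_n$ is unisolvent. Since $\#Y_n/N_n\to7/16$, \eqref{small} shows that $\mu_K$ is not a limit point of $\nu_n$.

It remains to prove convergence. Let $f$ be holomorphic near $K$ with $\|f\|_K\le1$. Its divided differences in the first variable,
\[h_i(w):=\frac1{2\pi\sqrt{-1}}\int_\T\frac{f(z,w)}{q_{i+1}(z)}\,dz,\]
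satisfy $|h_i(a_j)|\le3$ by \eqref{qi}. For $0\le i\le n$ we define a polynomial $H_i(w)$, of degree at most $n-i$, that agrees with $h_i$ at the points $a_j$ with $j<\min(s,n+1-i)$.

If $i\ge n/2$, let $H_i$ be the Lagrange interpolant at these points. Then $|H_i(w)|\le n^C\max(1,|w|)^s$. On the pieces $\frac12\Delta\times B_k$ the factor $2^{-i}$ in \eqref{qi} absorbs $2^s$, so $\|q_iH_i\|_K$ is bounded by a power of $n$.

If $i<n/2$, multiply the $j$th fundamental polynomial in the Lagrange formula by the polynomial $t$ of Lemma \ref{damp}, with $a=a_j$. The resulting $H_i$ has degree less than $2s\le n/2$, and $\|q_iH_i\|_K\le e^{o(n)}$.

By Newton's formula, $P:=\sum_{i\le n}q_i(z)H_i(w)\in\PP_n$ agrees with $f$ on $Y_n$. The interpolant on $X_n$ is therefore
\[L_nf=P+\sum_{y\in Z_n}(f-P)(y)\,\ell_y.\]
Thus $\|L_nf\|_K\le e^{o(n)}\|f\|_K$, uniformly over all $f$ holomorphic near $K$. Applying this to $f-p_n$ and using \eqref{BWS}, we conclude that $L_nf\to f$ on $K$. $\square$

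\bigskip
\noindent {\bf Proof of Theorem \ref{thm:fek}.} Fix $\epsilon,\delta\in(0,1)$. We claim that for large $n$,
\begin{equation}\label{norming}
\|p\|_K\le e^{\epsilon n}\|p\|_{X_n}\qquad\text{whenever }\deg p\le(1-\delta)n.
\end{equation}
Suppose instead that $\|p\|_K=1$ and $\|p\|_{X_n}<e^{-\epsilon n}$. We show that the multiples of $p$ make the Vandermonde determinant too small.

Put $R=e^{\epsilon/4}$ and choose $r>0$ so that the balls of radius $r$ centred on $K$ lie in $D_R$. The psh functions $k^{-1}\log|q|$, with $k\ge1$, $q\in\PP_k$ and $\|q\|_K=1$, are at most $V_K$ and have maximum $0$ on $K$. They are therefore bounded in $L^1_{\rm loc}$. So for some $A>0$, the mean of $\log|q|$ over any of these balls is at least $-Ak$. The mean of $\log|p|$ is nonnegative over the ball centred at a point of $K$ where $|p|=1$.

Let $\gamma=\min(\delta,\epsilon/(4A))$ and $k=\lfloor\gamma n\rfloor$. Then $pq\in\PP_n$ and
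\[\|pq\|_K\ge R^{-n}\|pq\|_{D_R}\ge R^{-n}e^{-Ak}\ge e^{-\epsilon n/2}.\]
Consequently $\|g\|_{X_n}\le e^{-\epsilon n/2}\|g\|_K$ for all $g$ in the space $p\PP_k$, whose dimension is $N_k\sim\gamma^dN_n$.

Write $N=N_n$, and let $T$ be the matrix that takes the values of a polynomial in $\PP_n$ at Fekete points of $K$ to its values on $X_n$. Its entries have modulus at most 1, and its determinant is the ratio of the two Vandermonde determinants. All its singular values are at most $N$, and $N_k$ of them are at most $N^{3/2}e^{-\epsilon n/2}$. Hence
\[|\det T|\le N^{2N}e^{-\epsilon nN_k/2}.\]
For large $n$ this contradicts $|\det T|\ge e^{-o(nN)}$, and \eqref{norming} follows.

Letting $\epsilon$ and $\delta$ tend to zero slowly, we obtain $m_n\sim n$ such that $\|p\|_K\le e^{o(n)}\|p\|_{X_n}$ on $\PP_{m_n}$. The least squares approximant of $f$ is bounded on $X_n$ by $\sqrt N\,\|f\|_{X_n}$, which gives the stated operator norm. Convergence then follows from \eqref{BWS}. $\square$

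\end{document}
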